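\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\A{\mathcal A}\def\B{\mathcal B}\def\C{\mathcal C}\def\Z{\mathcal Z}
\def\H{\mathcal H}\def\K{\mathcal K}\def\M{\mathcal M}\def\n{\mathfrak n}
\def\f{\varphi}\def\e{\varepsilon}\def\a{\alpha}\def\l{\lambda}\def\d{\delta}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}

\title{The optimal state dependent bound for the entropy increase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Longo and Witten, restriction to a subalgebra raises the entropy of a state by at most the logarithm of the index. We replace this constant by an entropy of the state on the relative commutant. If the larger algebra has no type I summand, we prove that this is the least concave bound, at every normal state, and that the gap in the bound is exactly Connes' conditional entropy. The centers and the index are arbitrary, type III algebras are allowed, and in the semifinite case the traces on the two algebras need not be related.
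\end{abstract}

\section{Introduction}

An infinite quantum system seldom has a finite entropy, but a difference of entropies often makes good sense. A basic instance is the entropy that a state gains when the observer loses access to some of the observables. Longo and Witten \cite{LW} studied this gain for Segal's entropy $S_\tau(\f)=-\tau(\rho\log\rho)$ \cite{S}, where $\rho$ is the density of a normal state $\f$ with respect to a semifinite trace $\tau$ on a von Neumann algebra $\A$. If $\B\subset\A$ has a trace preserving expectation $\e$, with Pimsner--Popa index $[\A:\B]_\e$, their theorem reads
\begin{equation}\label{LW}
S_\tau(\f|_\B)-S_\tau(\f)\le\log[\A:\B]_\e\,.
\end{equation}
They also showed that the constant cannot be lowered for a finite index inclusion of infinite dimensional factors; see \cite{GJL} for earlier results on finite algebras.

The left side of \eqref{LW} is the relative entropy $D(\f)=S(\f\|\f\cdot\e)$, which is defined in type III as well. The right side ignores the state, and gives no information when the index is infinite. A simple example suggests that more is true. For $\A=\B\otimes M_n$ the index is $n^2$, whereas the Araki--Lieb inequality \cite{AL} bounds $D(\f)$ by $\log n$ plus the von Neumann entropy of $\f|_{M_n}$.

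In this article we find the optimal bound of this kind for a general inclusion. Let $\C=\B'\cap\A$, let $\e^{-1}$ be the dual operator valued weight, and put
\[
K(\f)=-S\big(\f|_\C\,\big\|\,\f\cdot\e^{-1}|_\C\big)\,.
\]
Then $D\le K$, and $K$ is concave. Our main result (Theorem \ref{main}) is that, if $\A$ has no type I summand, then
\begin{equation}\label{intro1}
K(\f)=\sup\Big\{\sum_i D(\f_i):\ \f=\sum_i\f_i\Big\}
\end{equation}
for every normal state $\f$. So no concave bound for the entropy increase is better than $K$ at any state; in particular $K\le\log[\A:\B]_\e$. Equivalently (Theorem \ref{gap}), the inequality \eqref{LW} is refined by the identity
\begin{equation}\label{intro2}
D(\f)+H_\f(\A|\B)=K(\f)\,,
\end{equation}
where $H_\f(\A|\B)$ is Connes' conditional entropy \cite{C85}. For an irreducible subfactor of type II or III, this says that $D(\f)$ and $H_\f(\A|\B)$ add up to the logarithm of the index, whatever $\f$ is. We prove \eqref{intro1} with an operator valued weight in place of $\e$. As a result, \eqref{intro2} holds for Segal's entropy with an arbitrary pair of traces on $\A$ and $\B$ (Theorem \ref{segal}). For type I algebras \eqref{intro1} can fail, and we explain in the last section what replaces it.

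Two lines of earlier work meet in \eqref{intro2}. The first concerns invariant states, for which $D(\f)=0$. For the trace of a II$_1$ factor, \eqref{intro2} is the entropy formula of Pimsner and Popa \cite{PP}; finite algebras with centers were treated in \cite{KY}. For invariant states on general algebras, $K$ is the entropy introduced by Hiai \cite{Hi} and Kawakami \cite{Ka}. Hiai compared it with $H_\f$ and obtained equality in several situations. For an irreducible subfactor with finite index, his results give the logarithm of the index as the supremum of $H_\f$ over the invariant states; see the account in \cite{N}. The second line is the entropy duality between an inclusion and its commutant, due to Xu \cite{X} and extended to all finite index expectations by Bergh, Gao and Rahaman \cite{BGR}. When the index is finite, $D\le K$ follows from this duality by monotonicity. Our main contribution is the converse \eqref{intro1} for each individual state, invariant or not, which to our knowledge is new in this generality.

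The Pimsner--Popa formula rests on the local quantization principle \cite{PP,Po}, which uses a trace. We shall instead reduce \eqref{intro1}, by the Hahn--Banach theorem, to the existence of a single small projection satisfying norm estimates. Such a projection can be found in type III too.

\section{Relative entropy and the dual weight}

Throughout, $\B\subset\A$ is a unital inclusion of von Neumann algebras, $\C=\B'\cap\A$, and $\Z$ is the center of $\A$. We let $\A$ act standardly on $\H$ and denote by $\xi_\f$ the vector of $\f\in\A_*^+$ in the natural cone. Scalar products are linear in the second variable, and states need not be faithful. A \emph{decomposition} of $\f$ is a finite family in $\A_*^+$ with sum $\f$.

As in \cite{LW}, we use Kosaki's expression for the relative entropy \cite{Ko1}. Let $\f$ be a normal positive functional and $\psi$ a normal weight on a von Neumann algebra $\M$. Set
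\begin{align}
G_t(\f,\psi)&=\inf_{x\in\M}\big\{\f\big((1-x)^*(1-x)\big)+t^{-1}\psi(xx^*)\big\}\,,\qquad t>0\,,\label{G}\\
S(\f\|\psi)&=\int_0^\infty\Big(\frac{\f(1)}{1+t}-G_t(\f,\psi)\Big)\frac{dt}{t}\,.\label{S}
\end{align}
If $\psi$ is semifinite and $\Delta$ is the spatial derivative \cite{C80} of $\psi$ with respect to the functional defined by $\xi_\f$ on $\M'$, then $G_t=(\xi_\f,\Delta(t+\Delta)^{-1}\xi_\f)$. Since
\begin{equation}\label{log}
\int_0^\infty\Big(\frac1{1+t}-\frac{\l}{t+\l}\Big)\frac{dt}t=-\log\l\,,
\end{equation}
formula \eqref{S} gives $-(\xi_\f,\log\Delta\,\xi_\f)$. This is Araki's relative entropy for bounded $\psi$, and the state/weight relative entropy of \cite{LW} in general. We adopt \eqref{S} for every normal weight, whenever the integral makes sense. Note that $G_t$ is nonincreasing in $t$ and $0\le G_t\le\f(1)$. So the negative part of the integrand is integrable iff $\int_1^\infty G_t\,dt/t<\infty$. We then write $S(\f\|\psi)>-\infty$.

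Fix now a normal, faithful, semifinite operator valued weight $T$ from $\A$ to $\B$ \cite{Ha}. For $\f\in\A_*^+$, put $\f\cdot T=\f|_\B\circ T$ and
\[
D(\f)=S(\f\|\f\cdot T)\,,\qquad G_t(\f)=G_t(\f,\f\cdot T)\,.
\]
We call $D(\f)$ the \emph{entropy increase}; the name is justified in Section \ref{sgap}. If $T$ is an expectation, a scalar $x$ in \eqref{G} shows that the integrand defining $D(\f)$ is nonnegative, so $D(\f)\in[0,\infty]$ for all $\f$.

The set $\n=\{a\in\A:T(a^*a)\in\B\}$ is a weakly dense left ideal of $\A$ and a right $\B$-module. A finite row $a=(a_1,\dots,a_n)$ in $\n$ has the positive Gram matrix $\gamma_a=[T(a_i^*a_j)]\in M_n(\B)$. We say that $a$ is \emph{short} if $\|\gamma_a\|<1$, and define
\begin{equation}\label{dual}
T^{-1}(c)=\sup_{a\ \rm short}\ \sum_j a_j\,c\,a_j^*\,,\qquad c\in\C_+\,.
\end{equation}

\begin{lemma}
The family in \eqref{dual} is upward directed, and $T^{-1}$ is a normal operator valued weight from $\C$ to $\Z$.
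\end{lemma}

\begin{proof}
Given short rows $a,b$, put
\[
s=\big(a(1-\gamma_a)^{-1/2},\,b(1-\gamma_b)^{-1/2}\big)\,,\qquad m=s(1+\gamma_s)^{-1/2}\,.
\]
Then $m$ is short, and $a=mr$ with $r=(1+\gamma_s)^{1/2}\binom{(1-\gamma_a)^{1/2}}{0}$, a matrix over $\B$ such that $r^*r=1$. As $c$ commutes with $\B$, we have $aca^*=mc^{1/2}rr^*c^{1/2}m^*\le mcm^*$ for every $c\in\C_+$. The same holds for $b$. So the supremum exists in the extended positive part of $\A$, and is additive, normal and $\Z_+$-homogeneous in $c$. It is affiliated with $\Z$ because $ua$ is short with $a$, for every unitary $u\in\A$.
\end{proof}

Formula \eqref{dual} describes the restriction to $\C$ of Haagerup's dual weight from $\B'$ to $\A'$ \cite{Ha,Ko2}, but our proofs use only the formula itself. If $T$ is an expectation with a Pimsner--Popa basis $(m_j)$, it reduces to $T^{-1}(c)=\sum_j m_jcm_j^*$. We write $\Ind T=T^{-1}(1)$ for Kosaki's index, which may be unbounded or infinite.

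\section{A bound from the relative commutant}

For $\f\in\A_*^+$, let $\hat\f=\f\circ T^{-1}$. This is a normal weight on $\C$, additive in $\f$, and determined by $\f|_\Z$. Set
\begin{equation}\label{g}
g_t(\f)=\f(1)-G_{1/t}(\f|_\C,\hat\f)=\sup_{k\in\C}\big\{2\re\f(k)-\f(k^*k)-t\hat\f(kk^*)\big\}\,.
\end{equation}
Our bound is the following quantity, where the second equality comes from the substitution $t\mapsto1/t$:
\begin{equation}\label{K}
K(\f)=-S(\f|_\C\|\hat\f)=\int_0^\infty\Big(\frac{\f(1)}{1+t}-g_t(\f)\Big)\frac{dt}t\,.
\end{equation}
It depends only on $\f|_\C$.

\begin{lemma}\label{chain}
For every decomposition $\f=\sum_i\f_i$ and every $t>0$,
\[
0\le g_t(\f)\le\sum_i g_t(\f_i)\le\sum_iG_t(\f_i)\le G_t(\f)\,.
\]
\end{lemma}

\begin{proof}
$g_t$ is a supremum and $G_t$ an infimum of additive functions of $\f$, so we only have to prove $g_t(\f)\le G_t(\f)$. Let $x\in\A$ and $k\in\C$ be such that $\f\cdot T(xx^*)$ and $\hat\f(kk^*)$ are finite. We claim that
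\begin{equation}\label{CS}
|\f(x^*k)|^2\le\f\cdot T(xx^*)\ \hat\f(kk^*)\,.
\end{equation}
Let $e_n\in\B$ be the spectral projection of $T(xx^*)$ for $[0,n]$; thus $\f(1-e_n)\to0$. With $b=T(e_nxx^*e_n)+\d$, $\d>0$, the element $a=x^*e_nb^{-1/2}$ is a short row and $x^*ke_n=akb^{1/2}$. Hence
\[
|\f(x^*ke_n)|^2\le\f(akk^*a^*)\f(b)\le\hat\f(kk^*)\big(\f\cdot T(xx^*)+\d\f(1)\big)\,,
\]
and \eqref{CS} follows in the limit. With $\xi=\xi_\f$, we then have
\begin{align*}
t^{-1}\f\cdot T(xx^*)&\ge2\re(x\xi,k\xi)-t\hat\f(kk^*)\,,\\
\|\xi-x\xi\|^2&\ge2\re(\xi-x\xi,k\xi)-\|k\xi\|^2\,.
\end{align*}
Adding these two inequalities gives $G_t(\f)\ge g_t(\f)$.
\end{proof}

\begin{theorem}\label{bound}
Let $\f\in\A_*^+$ with $D(\f)>-\infty$. For every decomposition $\f=\sum_i\f_i$, all the following terms are well defined and
\[
D(\f)\le\sum_iD(\f_i)\le\sum_iK(\f_i)\le K(\f)\le\f(\log\Ind T)\,.
\]
\end{theorem}

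\begin{proof}
By Lemma \ref{chain}, each integrand has an integrable negative part, and the first three inequalities hold for the integrands. Taking $k=(1+t\Ind T)^{-1}\in\Z$ in \eqref{g}, we get $g_t(\f)\ge\f\big((1+t\Ind T)^{-1}\big)$. The last inequality then follows from \eqref{log} and Fubini's theorem.
\end{proof}

The bound may be finite when the index is not. For example, let $(p_n)$ be an infinite partition of unity in a II$_1$ factor $\A$, and let $T$ be the trace preserving expectation onto $\B=\bigoplus_np_n\A p_n$. Then $T^{-1}(p_n)=1$ and $K(\f)=-\sum_n\f(p_n)\log\f(p_n)$ for every normal state $\f$.

\section{Small projections}

We shall need projections with two properties. The first goes back to Glimm \cite{Gl}, see also \cite{AAP}; we include a proof. The central support of a projection $q$ is denoted by $z(q)$.

\begin{lemma}\label{glimm}
Suppose that $\A$ has no type I summand. Let $f$ be a state of $\A$, not necessarily normal, that is multiplicative on $\Z$. For every finite set $F\subset\A$ and $\d>0$, there is a projection $q\ne0$ with $\|qxq-f(x)q\|<\d$ for all $x\in F$.
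\end{lemma}

\begin{proof}
We may assume that $F$ consists of selfadjoint elements $x_1,\dots,x_n$. Call a projection $q$ \emph{large} if $f(z(q))=1$. Let $\Omega$ be the compact set of all $\l\in\mathbb R^n$ such that, for every $\d>0$, some large $q$ satisfies
\begin{equation}\label{code}
\|qx_jq-\l_jq\|<\d\,,\qquad j=1,\dots,n\,.
\end{equation}
Note that \eqref{code} passes to subprojections.

If a large projection is a finite sum of projections, one of them is large. So, cutting successively by spectral projections of the compressions of the $x_j$, we find under any large $p$ a large $q$ that satisfies \eqref{code} for some $\l$. Given $x=\sum_js_jx_j$ with $s_j$ real, apply this to the spectral projection $p$ of $x$ for $[f(x)-\d,\infty)$, which is large because $f(p)>0$. Letting $\d\to0$, we get $\l\in\Omega$ with $\sum_js_j\l_j\ge f(x)$. Thus $(f(x_j))_j$ is in the closed convex hull of $\Omega$, and it remains to show that $\Omega$ is midpoint convex.

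Let $p_1,p_2$ be large projections that satisfy \eqref{code} for $\l,\mu\in\Omega$ respectively. Given $x\in\A$, let $p_1xp_2=vb$ be the polar decomposition. Every projection of $\A$ is the sum of two equivalent ones. Approximating $b$ by an operator with finite spectrum and halving its spectral projections, we write $v^*v=e_1+e_2$ with $e_1\sim e_2$ and $\|e_2be_1\|<\d$. The projections $p_1-ve_1v^*$ and $p_2-e_2$ have the same central supports as $p_1$ and $p_2$, and
\[
(p_1-ve_1v^*)\,x\,(p_2-e_2)=ve_2be_1\,.
\]
By repeating this step, we may assume that $\|p_1xp_2\|<\d$ for $x=1,x_1,\dots,x_n$. By the comparison theorem, we may shrink $p_1,p_2$ further to large projections with $p_1=w^*w$, $p_2=ww^*$. Then $u=(p_1+w)/\sqrt2$ satisfies
\[
u^*u=p_1+O(\d)\,,\qquad u^*x_ju=\tfrac12(\l_j+\mu_j)p_1+O(\d)\,.
\]
For small $\d$, the range projection of $u$ is equivalent to $p_1$, hence large, and satisfies \eqref{code} for $\frac12(\l+\mu)$ with $O(\d)$ in place of $\d$.
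\end{proof}

For the second property, let $\K$ be a Hilbert space with a normal representation $\pi$ of $\A$ and a commuting representation $\pi'$ of $\A'$. The space
\[
X=\{U\in B(\H,\K):Uy=\pi'(y)U\ \text{ for all }y\in\A'\}
\]
is a weakly closed $\A$-bimodule, and $U_1^*U_2\in\A$ for $U_1,U_2\in X$. We write $xU$ for $\pi(x)U$, and call $U\in X$ \emph{central} if $xU=Ux$ for all $x\in\A$.

The next lemma adapts the fixed point argument used for derivations in \cite{JR}, see also \cite{CE}.

\begin{lemma}\label{fix}
Let $e\in\A$ be a projection such that $e\A e$ either has a faithful normal tracial state or is $\sigma$-finite of type III. Let $Q\subset eXe$ be nonempty, convex, weakly compact and invariant under $U\mapsto uUu^*$ for all unitaries $u$ of $e\A e$. Then $Q$ contains an element that commutes with $e\A e$.
\end{lemma}

\begin{proof}
If $\tau$ is a faithful normal tracial state of $e\A e$, the function $\tau(U^*U)$ is invariant, strictly convex and weakly lower semicontinuous. Its unique minimum point in $Q$ is fixed.

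In the type III case, we may assume that $Q$ is minimal, by Zorn's lemma. For a central projection $z$ of $e\A e$, the function $\|Uz\|$ is invariant, convex and weakly lower semicontinuous, so it has a constant value $m_z$ on $Q$. Suppose that $U_1\neq U_2$ belong to $Q$, and put $U=\frac12(U_1+U_2)$, $Y=\frac12(U_1-U_2)$. Choose $s>0$ and a projection $q\ne0$ of $e\A e$ with $qY^*Yq\ge sq$, and let $z$ be its central support in $e\A e$. By the parallelogram identity, $\|Uq\|^2\le m_z^2-s$. Since $q\sim z$, there is an isometry $v$ of $e\A e$ with $vzv^*=q$. By the Wold decomposition, $v$ is a strong limit of unitaries $u_n$ of $e\A e$. Then $u_n^*Uu_n\to v^*Uv$ weakly, so $v^*Uv\in Q$. But $\|v^*Uvz\|\le\|Uq\|<m_z$, a contradiction. So $Q$ is a single point.
\end{proof}

The following is a bimodule version of the characterization of properly outer automorphisms by Connes \cite{C75} and Kishimoto \cite{Ki}.

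\begin{proposition}\label{outer}
Suppose that $X$ has no nonzero central element. For every $V\in X$, every projection $p\neq0$ of $\A$ and every $\d>0$, there is a projection $0\ne q\le p$ with $\|qVq\|<\d$.
\end{proposition}

\begin{proof}
By shrinking $p$, we may assume that $p$, and so each of its nonzero subprojections, satisfies the hypothesis of Lemma \ref{fix}. Suppose that
\[
m=\inf_{0\ne q\le p}\|qVq\|>0\,.
\]
Choose $0\neq e\le p$ such that $U=m^{-1}eVe$ has $\|U\|^2\le1+2^{-8}$.

For every projection $q\le e$ we have $(qUq)^*(qUq)\ge q$. Otherwise a nonzero spectral projection $r\le q$ of this operator would give $\|rUr\|\le\|qUqr\|<1$, against the definition of $m$. Therefore
\[
qU^*(e-q)Uq=qU^*Uq-(qUq)^*(qUq)\le2^{-8}q\,.
\]
Applying this to $q$ and to $e-q$, we get $\|qU-Uq\|\le1/8$. The same estimate holds for positive contractions of $e\A e$, which are norm limits of convex combinations of projections. Hence $\|uUu^*-U\|\le1/2$ for all unitaries $u$ of $e\A e$. As $\|U\|\ge1$, the weakly closed convex hull of the $uUu^*$ does not contain $0$. By Lemma \ref{fix}, it contains some $U_0\ne0$ that commutes with $e\A e$.

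Choose partial isometries $v_i\in\A$, one of them equal to $e$, with $v_i^*v_i\le e$ and $\sum_iv_iv_i^*=z(e)$. Then $W=\sum_iv_iU_0v_i^*$ is a nonzero element of $z(e)Xz(e)$, and
\[
v_i^*xWv_j=v_i^*xv_j\,U_0=U_0\,v_i^*xv_j=v_i^*Wxv_j\,,\qquad x\in\A\,.
\]
So $W$ is central, a contradiction.
\end{proof}

\section{Optimality of the bound}

We apply the above to the Stinespring space of $T$. Let $\K$ be the separated completion of the algebraic tensor product $\n\otimes\H$ for the form $(a\otimes\zeta,b\otimes\zeta')=(\zeta,T(a^*b)\zeta')$, with $\A$ acting on the first factor and $\A'$ on the second. For $a\in\n$, the operator $V_a\zeta=a\otimes\zeta$ belongs to $X$, and
\[
V_a^*V_{a'}=T(a^*a')\,,\qquad xV_ab=V_{xab}\qquad(a'\in\n,\ x\in\A,\ b\in\B)\,.
\]
In particular, $\sum_jV_{a_j}V_{a_j}^*\le1$ for every short row.

Choose a maximal family $(W_\a)$ of nonzero central partial isometries in $X$ with mutually orthogonal ranges. The projection $P=\sum_\a W_\a W_\a^*$ commutes with $\pi(\A)$ and $\pi'(\A')$. By maximality and polar decomposition, $(1-P)X$ has no nonzero central element. Put $\kappa_\a(a)=W_\a^*V_a\in\A$ and $U_a=(1-P)V_a$. Then
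\begin{equation}\label{split}
T(a^*xa)=\sum_\a\kappa_\a(a)^*\,x\,\kappa_\a(a)+U_a^*xU_a\,,\qquad a\in\n,\ x\in\A\,.
\end{equation}

Fix a normal state $\f$ and write $\xi=\xi_\f$. Let $z_\f$ be the support of $\f|_\Z$. The Radon--Nikodym theorem gives a positive $\Z$-linear map $\Psi:\A\to\Z z_\f$ with $\f(xz)=\f(\Psi(x)z)$ for $x\in\A$, $z\in\Z$. Thus $\Psi(x)\xi$ is the orthogonal projection of $x\xi$ onto $\overline{\Z\xi}$. Set
\[
N(a)=\sum_\a\|\Psi(\kappa_\a(a))\xi\|^2\le\f(T(a^*a))\,,\qquad a\in\n\,.
\]

\begin{lemma}\label{inner}
For every $t>0$,
\[
\inf_{a\in\n}\big\{\|\xi-a^*\xi\|^2+t^{-1}N(a)\big\}\le g_t(\f)\,.
\]
\end{lemma}

\begin{proof}
In the Hilbert space $\overline{\A\xi}\oplus\bigoplus_\a\overline{\Z\xi}$, the infimum is the squared distance of $\xi\oplus0$ from the linear subspace of the vectors
\[
a^*\xi\oplus\big(-t^{-1/2}\Psi(\kappa_\a(a))^*\xi\big)_\a\,,\qquad a\in\n\,.
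\]
Let $v\oplus t^{1/2}w$ be the component of $\xi\oplus0$ orthogonal to this subspace. The infimum is then equal to
\begin{equation}\label{value}
2\re(\xi,v)-\|v\|^2-t\|w\|^2\,,
\end{equation}
and orthogonality means that
\begin{equation}\label{orth}
(\xi,av)=\sum_\a(\xi,\kappa_\a(a)w_\a)\,,\qquad a\in\n\,.
\end{equation}

Write $w_\a=f_\a\xi$ with $f_\a\in L^2(\Z z_\f,\f)$. Let $z_m\le z_\f$ be the spectral projection of the integrable function $\sum_\a|f_\a|^2$ for $[0,m]$. Then $W=\sum_\a W_\a\bar f_\a z_m$ is a central element of $X$ and $\f(W^*W)\le\|w\|^2$. Replacing $a$ by $z_mxa$ in \eqref{orth}, we find $(\xi,xaz_mv)=(\xi,xW^*V_a\xi)$ for all $x\in\A$. As $az_mv$ and $W^*V_a\xi$ both lie in $\overline{\A\xi}$, they are equal. So the pair $(\xi,z_mv)$ belongs to the closed subspace
\[
\Gamma=\{(\zeta,\zeta')\in\H\oplus\H:\ W^*V_a\zeta=a\zeta'\ \text{ for all }a\in\n\}\,.
\]
Since $\n$ is weakly dense, $\Gamma$ is the graph of a closed operator $k$, possibly not densely defined. Moreover $\Gamma$ is invariant under the diagonal actions of $\A'$ and of $\B$, hence under $\C'=\A'\vee\B$.

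Let $e_n$ be the spectral projection of $|k|$ for $[0,n]$, taken on the closure of the domain of $k$. Then $e_n$ and $k_n=ke_n$ belong to $\C$, and $k_n\xi\to z_mv$. Also $ak_n=W^*V_ae_n$ for $a\in\n$. So, for every short row,
\[
\sum_ja_jk_nk_n^*a_j^*\le W^*\Big(\sum_jV_{a_j}V_{a_j}^*\Big)W\le W^*W\,,
\]
whence $\hat\f(k_nk_n^*)\le\|w\|^2$. We insert $k_n$ in \eqref{g}, and let $n\to\infty$ and then $m\to\infty$. As $z_mv\to v$, this shows that $g_t(\f)$ is at least \eqref{value}.
\end{proof}

The passage from projections to decompositions is a form of the duality used in quantum state discrimination \cite{YKL}.

\begin{lemma}\label{HB}
Let $\mathcal Y\subset\A_+$ be nonempty and bounded. Then
\[
\inf\sum_i\f_i(y_i)\le\sup\{\f(h):h=h^*\in\A,\ h\le y\ \text{ for all }y\in\mathcal Y\}\,,
\]
where the infimum is over all decompositions $\f=\sum_i\f_i$ and all $y_i\in\mathcal Y$.
\end{lemma}

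\begin{proof}
Let $\Phi(\f)$ be the left side, defined for all $\f\in\A_*^+$. It is subadditive and positively homogeneous. The decompositions of $\f$ are the families $\f_i=(\xi_\f,b_i\,\cdot\,\xi_\f)$ with $b_i\in\A'_+$ and $\sum_ib_i=1$. So $\Phi(\f)$ is the infimum of $(\xi_\f,Y\xi_\f)$ over the operators $Y=\sum_ib_iy_i$, which form a bounded set independent of $\f$. Since $\f\mapsto\xi_\f$ is norm continuous, so is $\Phi$. By the Hahn--Banach theorem, $\Phi$ is the supremum of its minorants on $\A_*^+$ of the form $\f\mapsto\f(h)$, with $h=h^*\in\A$. Every such $h$ satisfies $h\le y$ for all $y\in\mathcal Y$.
\end{proof}

Let $z_{\rm I}$ be the central projection of the type I summand of $\A$, and $s(\f)$ the support of $\f$. We consider the condition
\[
z_{\rm I}\,s(\f)\ \text{is an abelian projection, possibly zero.}\tag{$*$}
\]
It holds for every $\f$ if $\A$ has no type I summand.

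\begin{proposition}\label{resolvent}
Assume $(*)$. Given $t_1,\dots,t_m>0$ and $\d>0$, there is a decomposition $\f=\sum_i\f_i$ such that
\[
\sum_iG_{t_l}(\f_i)\le g_{t_l}(\f)+\d\,,\qquad l=1,\dots,m\,.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{inner}, choose $a_l\in\n$ with $\|\xi-a_l^*\xi\|^2+t_l^{-1}N(a_l)\le g_{t_l}(\f)+\d$. Choose a finite set $I$ of indices such that the elements $r_l=\sum_{\a\notin I}\kappa_\a(a_l)^*\kappa_\a(a_l)$ satisfy $\f(r_l)\le t_l\d$. For a projection $q\in\A$, put
\[
y(q)=\sum_l\Big((1-a_l^*q)^*(1-a_l^*q)+t_l^{-1}T(a_l^*qa_l)\Big)\,.
\]
These operators form a bounded subset of $\A_+$. Taking $x=a_l^*q$ in \eqref{G}, we have
\begin{equation}\label{test}
\sum_lG_{t_l}(\psi)\le\psi(y(q))\,,\qquad\psi\in\A_*^+\,.
\end{equation}
Furthermore, with $d_l=(1-a_l)(1-a_l^*)$, formula \eqref{split} gives
\begin{equation}\label{compress}
q\,y(q)\,q\le\sum_l\Big(qd_lq+t_l^{-1}\Big(\sum_{\a\in I}|q\kappa_\a(a_l)q|^2+qr_lq+\|qU_{a_l}q\|^2q\Big)\Big)\,.
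\end{equation}

Let $h=h^*\in\A$ satisfy $h\le y(q)$ for all $q$. Let $\chi$ be a character of $\Z$ with $\chi(z_\f)=1$, and consider the state $f=\chi\circ\Psi$, which extends $\chi$. There is a projection $q\neq0$ such that $\|qxq-f(x)q\|$ is as small as we wish for $x=h$, $d_l$, $r_l$ and $\kappa_\a(a_l)$, $\a\in I$. If $\chi(z_{\rm I})=0$, this is Lemma \ref{glimm} for $(1-z_{\rm I})\A$. If $\chi(z_{\rm I})=1$, the abelian projection $p=z_{\rm I}s(\f)$ has central support $z_{\rm I}z_\f$ and satisfies $pxp=\Psi(x)p$. We then take $q=pz$, where $z\in\Z$ is the projection of a small clopen neighborhood of $\chi$.

By Proposition \ref{outer}, applied $m$ times in $(1-P)X$, we may shrink $q$ so that all the norms $\|qU_{a_l}q\|$ are also as small as we wish. Then $qhq\le q\,y(q)\,q$ and \eqref{compress} give, in the limit,
\[
f(h)\le\sum_l\Big(f(d_l)+t_l^{-1}\Big(\sum_{\a\in I}|f(\kappa_\a(a_l))|^2+f(r_l)\Big)\Big)\,.
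\]
As $\chi$ is arbitrary, the same inequality holds in $\Z z_\f$ with $\Psi$ in place of $f$. Applying $\f$ to it, we obtain
\[
\f(h)\le\sum_l\big(\|\xi-a_l^*\xi\|^2+t_l^{-1}N(a_l)+\d\big)\le\sum_lg_{t_l}(\f)+2m\d\,.
\]
By Lemma \ref{HB} and \eqref{test}, some decomposition of $\f$ satisfies
\[
\sum_l\Big(\sum_iG_{t_l}(\f_i)-g_{t_l}(\f)\Big)\le3m\d\,.
\]
Each term of the sum over $l$ is nonnegative by Lemma \ref{chain}. As $\d$ is arbitrary, the proposition follows.
\end{proof}

\begin{theorem}\label{main}
Let $\B\subset\A$ be an inclusion of von Neumann algebras with a normal, faithful, semifinite operator valued weight $T$, and let $\f$ be a normal state with $D(\f)>-\infty$. If $\A$ has no type I summand, or more generally if $(*)$ holds, then
\[
\sup\sum_iD(\f_i)=K(\f)\,,
\]
where the supremum is over all decompositions of $\f$. Both sides may be infinite.
\end{theorem}

\begin{proof}
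One inequality is in Theorem \ref{bound}. For the other, let $\eta_n$ be the integral, outside $[1/n,n]$, of the negative part of the integrand that defines $D(\f)$. Then $\eta_n\to0$. By Lemma \ref{chain}, every decomposition satisfies
\[
\sum_iD(\f_i)\ge\int_{1/n}^n\Big(\frac1{1+t}-\sum_iG_t(\f_i)\Big)\frac{dt}t-\eta_n\,.
\]
Apply Proposition \ref{resolvent} to the left endpoints of a fine partition of $[1/n,n]$. Since $G_t(\f_i)$ and $g_t(\f)$ are nonincreasing in $t$, a comparison of Riemann sums gives
\[
\sup\sum_iD(\f_i)\ge\int_{1/n}^n\Big(\frac1{1+t}-g_t(\f)\Big)\frac{dt}t-\eta_n\,.
\]
The right side tends to $K(\f)$ as $n\to\infty$.
\end{proof}

\begin{corollary}\label{least}
Let $T=\e$ be a normal faithful expectation, and suppose that $\A$ has no type I summand.
\begin{itemize}
\item[$a)$] $K$ is the least concave function on the normal states that majorizes $D$. In particular, $K\le\log[\A:\B]_\e$.
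\item[$b)$] Suppose moreover that $\B$ is properly infinite, or that $\B$ has no type I summand and $\dim\C<\infty$. Then, for every normal state $\f$,
\[
\sup\{D(\psi):\psi\in\A_*^+,\ \psi|_\C=\f|_\C\}=K(\f)\,.
\]
\end{itemize}
\end{corollary}

\begin{proof}
$a)$ As $D$ and $K$ are positively homogeneous, the first assertion restates Theorems \ref{bound} and \ref{main}. The constant $\log[\A:\B]_\e$ is a concave majorant of $D$, because $\f\cdot\e\ge[\A:\B]_\e^{-1}\f$; this is the argument of \cite{LW}.

$b)$ The supremum is at most $K(\f)$ by Theorem \ref{bound}. Take matrix units $(e_{ij})$ in $\B$ with $\sum_ie_{ii}=1$, of countably infinite size in the first case and of size $n=\dim\C+1$ in the second. Since $c\mapsto ce_{11}$ is injective on $\C$, we may assume, without changing $\f|_\C$, that $\f(e_{11})=1$. Given $s<K(\f)$, Theorem \ref{main} provides a decomposition of $\f$ and real numbers $s_i\le D(\f_i)$ with $\sum_is_i>s$. In the second case, we apply Carath\'eodory's theorem for cones to the vectors $(\f_i|_\C,s_i)$. It allows us to keep at most $n$ of them, rescaled, with the same sum.

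Now put $\psi_i=\f_i(e_{1i}\,\cdot\,e_{i1})$ and $\psi=\sum_i\psi_i$. Then $\psi|_\C=\f|_\C$. Also $D(\psi_i)=D(\f_i)$, since $\psi_i$ is conjugate to $\f_i$ by a unitary of $\B$. Both $\psi_i$ and $\psi_i\cdot\e$ are supported in $e_{ii}$, so $D(\psi)=\sum_iD(\psi_i)>s$.
\end{proof}

\section{The gap and the semifinite case}\label{sgap}

Connes' conditional entropy \cite{C85} of a normal state $\f$ is
\[
H_\f(\A|\B)=\sup\sum_i\big(S(\f_i\|\f)-S(\f_i|_\B\|\f|_\B)\big)\in[0,\infty]\,,
\]
the supremum being over all decompositions of $\f$. Each term is finite because $\f_i\le\f$. This quantity is the largest loss of Holevo information, under restriction to $\B$, for an ensemble with average $\f$ \cite{N}. For a tracial state it is the Connes--St\o rmer relative entropy considered in \cite{PP}.

\begin{theorem}\label{gap}
Let $T=\e$ be a normal faithful expectation of $\A$ onto $\B$. For every normal state $\f$,
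\[
S(\f\|\f\cdot\e)+H_\f(\A|\B)\le K(\f)\,,
\]
with equality if $\A$ has no type I summand.
\end{theorem}

\begin{proof}
Let $\f=\sum_i\f_i$. Donald's identity and Petz's formula \cite[Ch.~5, Thm.~5.15]{OP} give, respectively,
\begin{align*}
\sum_iS(\f_i\|\f\cdot\e)&=S(\f\|\f\cdot\e)+\sum_iS(\f_i\|\f)\,,\\
S(\f_i\|\f\cdot\e)&=S(\f_i|_\B\|\f|_\B)+S(\f_i\|\f_i\cdot\e)\,.
\end{align*}
For the second we reduce by the support of $\f|_\B$, which makes $\f\cdot\e$ faithful. Hence
\begin{equation}\label{holevo}
\sum_iD(\f_i)=D(\f)+\sum_i\big(S(\f_i\|\f)-S(\f_i|_\B\|\f|_\B)\big)\,.
\end{equation}
We take the supremum and use Theorems \ref{bound} and \ref{main}.
\end{proof}

For an inclusion of factors of type II or III, the Pimsner--Popa index coincides with $\Ind\e$, see \cite{LW}. If it is finite, $\omega_\e=(\Ind\e)^{-1}\e^{-1}$ is a state of $\C$, and $K(\f)=\log\Ind\e-S(\f|_\C\|\omega_\e)$. So we have an exact expression for the deficit in \eqref{LW}.

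\begin{corollary}
Let $\B\subset\A$ be factors of type II or III, and $\e$ an expectation with finite index. For every normal state $\f$,
\[
\log[\A:\B]_\e-S(\f\|\f\cdot\e)=H_\f(\A|\B)+S(\f|_\C\|\omega_\e)\,.
\]
\end{corollary}

The last term vanishes if the inclusion is irreducible. If it is irreducible with infinite index, then $K=\infty$, so $H_\f(\A|\B)=\infty$ whenever $D(\f)$ is finite.

We now return to Segal's entropy. Let $\tau$ and $\tau_0$ be normal, faithful, semifinite traces on $\A$ and $\B$ respectively. There is a unique normal, faithful, semifinite operator valued weight $T$ with $\tau=\tau_0\circ T$ \cite[I, Thm.~2.7]{Ha}. By uniqueness, $T$ is invariant under conjugation by the unitaries of $\C$, so \eqref{dual} shows that $\hat\f$ is a trace on $\C$. When this trace is semifinite, $K(\f)$ is the Segal entropy of $\f|_\C$ with respect to it. We say that $S_\tau(\f)$ is finite if $\tau(|\rho\log\rho|)<\infty$.

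\begin{theorem}\label{segal}
Let $\f$ be a normal state of $\A$ with $S_\tau(\f)$ and $S_{\tau_0}(\f|_\B)$ finite. Then
\[
S_{\tau_0}(\f|_\B)-S_\tau(\f)+H_\f(\A|\B)\le K(\f)\,,
\]
with equality if $\A$ has no type I summand. If $\tau_0=\tau|_\B$, it is enough to assume that $S_\tau(\f)$ is finite.
\end{theorem}

\begin{proof}
Let $\rho$ and $\rho_0$ be the densities of $\f$ and $\f|_\B$. Consider a weight $\psi=\tau(h\,\cdot)$ with $h\geq0$ affiliated with $\A$. In $L^2(\A,\tau)$ we have $\xi_\f=\rho^{1/2}$, and the spatial derivative is the product of left multiplication by $h$ and right multiplication by the inverse of $\rho$ on its support. Left multiplication by $h$ and right multiplication by $\rho$ commute. Their joint spectral measure in $\xi_\f$ has as marginals the distributions of $h$ and $\rho$ in the state $\f$. As $\f(|\log\rho|)<\infty$, it follows that
\begin{equation}\label{umegaki}
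S(\f\|\psi)=\f(\log\rho)-\f(\log h)\,,
\end{equation}
one side being well defined iff the other is. Since $\f\cdot T=\tau(\rho_0\,\cdot)$, we get
\begin{equation}\label{increase}
D(\f)=S_{\tau_0}(\f|_\B)-S_\tau(\f)\,.
\end{equation}
If $\tau_0=\tau|_\B$, then $T$ is an expectation and Theorem \ref{gap} applies.

In general, let $\f=\sum_i\f_i$, with densities $\rho_i\le\rho$. The function $s\mapsto s(1+|\log s|)$ is increasing, so comparison of generalized singular numbers \cite{FK} shows that each $S_\tau(\f_i)$ is finite. By \eqref{umegaki},
\[
\sum_iS(\f_i\|\f)=S_\tau(\f)-\sum_iS_\tau(\f_i)\,.
\]
The same holds on $\B$. Subtracting, and using \eqref{increase} for $\f$ and the $\f_i$, we get \eqref{holevo} again. We conclude by Theorems \ref{bound} and \ref{main}.
\end{proof}

For example, let $\B\subset\A$ be II$_1$ factors with finite index, and let $(p_i)$ be a partition of unity by minimal projections of $\C$ that diagonalize the density of $\f|_\C$. Jones' local index formula gives $\e^{-1}(p_i)=[p_i\A p_i:\B p_i]/\tau(p_i)$. So, for every state with finite entropy,
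\[
S_\tau(\f|_\B)-S_\tau(\f)+H_\f(\A|\B)=\sum_i\f(p_i)\log\frac{[p_i\A p_i:\B p_i]}{\tau(p_i)\f(p_i)}\,.
\]
The case $\f=\tau$ is \cite[Thm.~4.4]{PP}.

\section{Further comments}

Some hypothesis on the type I summand is necessary. Let $\B=B(\ell^2)$ and $\A=\B\otimes M_n$, with $n\geq2$ and $\e$ the normalized partial trace. Then $K(\f)=\log n+S_{\rm vN}(\f|_{M_n})$, where $S_{\rm vN}$ is the von Neumann entropy. A maximally entangled pure state has $D=K=2\log n$. The product of a pure state of $\B$ with the trace of $M_n$ has the same restriction to $\C$, but all its decompositions satisfy $\sum_iD(\f_i)\le\log n$. So here the least concave majorant of $D$ is not a function of $\f|_\C$. In finite dimensions, $K$ may even exceed $\log[\A:\B]_\e$, as it does for $\mathbb C\subset M_n$.

Theorem \ref{main} nevertheless gives a variational formula without any restriction on the type.

\begin{proposition}
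Let $T$ be a normal faithful expectation, with $\A$ arbitrary. The least concave majorant of $D$ at a normal state $\f$ is the supremum of $\sum_jK(\psi_j)$ over all countable families in $\A_*^+$ with sum $\f$ whose members satisfy $(*)$.
\end{proposition}

\begin{proof}
Given such a family, we decompose finitely many of the $\psi_j$ by Theorem \ref{main} and collect the others in a single term, on which $D\ge0$. This shows that the majorant is at least $\sum_jK(\psi_j)$.

Conversely, write $z_{\rm I}$ as a sum of abelian projections $e_j'\in\A'$. Any $\psi\in\A_*^+$ is the sum of the vector functionals of $(1-z_{\rm I})\xi_\psi$ and of the $e'_j\xi_\psi$. Only countably many of these functionals $\psi_j$ are nonzero, and they satisfy $(*)$ by \cite[Prop.~9.1.2]{KR}. Since $G_t(\psi)\ge\sum_jG_t(\psi_j)$, we have $D(\psi)\le\sum_jD(\psi_j)\le\sum_jK(\psi_j)$. We apply this to each term of a decomposition of $\f$.
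\end{proof}

For $M_m\subset M_m\otimes M_n$, this supremum is $\log n$ plus the entanglement of assistance of $\f$ \cite{DV}. We have no closed formula for it. Its regularization over many copies is known to be the smaller of the two marginal entropies \cite{SVW}. Theorem \ref{main} shows that, when $M_m$ is replaced by a factor of type II or III, the entropy of the marginal on $M_n$ is approached with a single copy of the state.

\end{document}
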